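# Dynamic Weighted Submodular Cover with Query Complexity Independent of the Ground Set

Claude

*Autonomous unpublished manuscript*

## Abstract

We study weighted submodular cover when elements of the ground set are inserted and deleted. Banihashem, Goudarzi, Hajiaghayi, Jabbarzade and Monemizadeh (ICML 2024) maintain an expected $(1-O(\epsilon),O(\epsilon^{-1}))$-bicriteria approximation with $\mathrm{poly}(\log n,\log\rho,\epsilon^{-1})$ queries per update, where $n$ is the size of the ground set and $\rho$ is the weight ratio. They ask for a bound that is independent of $n$.

We give an algorithm with $\mathrm{poly}(\log k,\log\log\rho,\epsilon^{-1})$ expected amortized queries, where $k$ bounds the number of elements in an optimal cover. If $k$ instead bounds the optimal cost, in units of the smallest weight, the dependence on $\rho$ disappears. The solution is a $(1-\epsilon,O(\epsilon^{-1}))$-bicriteria approximation at all times and with certainty. We also prove that the cost factor $O(\epsilon^{-1})$ is optimal for algorithms that make $o(\epsilon n)$ queries per update.

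## 1 Introduction

In the submodular cover problem [15], we are given a monotone submodular function $f$ on a set $V$ of weighted elements, and we look for a cheapest subset whose value is $f(V)$. Set cover and dominating set are special cases. When $V$ changes over time, we want to keep a good cover at a cost per change that depends on the size of the cover, which may be far smaller than the data.

**Definition 1.1 (Dynamic submodular cover [1]).** Let $f:2^{\mathcal V}\to\mathbb R^{\ge0}$ be monotone and submodular, let $n=|\mathcal V|$, and let $w:\mathcal V\to[1,\rho]$. Write $\mathrm{Cost}(S)=\sum_{e\in S}w(e)$. An initially empty set $V\subseteq\mathcal V$ undergoes insertions and deletions. After each update, the algorithm reports a set $S\subseteq V$, which is compared with
$$\mathrm{OPT}=\min\{\mathrm{Cost}(O): O\subseteq V,\ f(O)=f(V)\}.$$

As in [1], the adversary is oblivious: the update sequence is fixed before the random bits are drawn.

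### 1.1 Our Contribution

A set $S$ is a *$(1-\epsilon,c)$-bicriteria approximation* if $f(S)\ge(1-\epsilon)f(V)$ and $\mathrm{Cost}(S)\le c\cdot\mathrm{OPT}$. To our knowledge, the best previous result is that of [1]. It has $c=O(\epsilon^{-1})$, guarantees the value only in expectation, and makes $\mathrm{poly}(\log n,\log\rho,\epsilon^{-1})$ expected amortized queries.

**Theorem 1.2.** *Let $0<\epsilon\le1/2$. A $(1-\epsilon,64/\epsilon)$-bicriteria approximation can be maintained, after every update and for every outcome of the random bits, with any one of the following expected amortized query complexities.*

- *(a) $O\big(\epsilon^{-2}\log^6(k/\epsilon)\,(\log\log4\rho)^4\big)$, given $\rho$ and a number $k\ge1$ such that at all times some optimal cover has at most $k$ elements.*
- *(b) $O\big(\epsilon^{-2}\log^6(\kappa/\epsilon)\big)$, where $\kappa\ge1$ bounds $\mathrm{OPT}$ at all times. The algorithm need not know $\kappa$, $n$ or $\rho$.*
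- *(c) $O\big(\epsilon^{-2}\log^6(n/\epsilon)\big)$, regardless of $\rho$.*

The conclusion of [1] asks for a query complexity that is polylogarithmic in $k$ and independent of $n$, without defining $k$ for weighted instances. Part (b) settles this for unit weights, and for arbitrary weights when $k$ is read as the optimal cost. If $k$ is read as the cardinality of an optimal weighted cover, part (a) settles it up to a factor $\mathrm{poly}(\log\log\rho)$.

Offline, the greedy algorithm has cost factor $O(\log\epsilon^{-1})$. Our second result shows that a fast dynamic algorithm cannot match it.

**Theorem 1.3.** *There is a constant $c_0$ such that the following holds for $0<\epsilon\le1/32$ and even $n\ge c_0/\epsilon$. Any algorithm that keeps $\mathrm{Cost}(S)\le\mathrm{OPT}/(32\epsilon)$ and $\mathbb E[f(S)]\ge(1-\epsilon)f(V)$ makes $\Omega(\epsilon n)$ expected amortized queries. This holds even for unit weights and $k=2$.*

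We keep the threshold rule of [1, 13] and the lazily rebuilt levels of [1, 2, 11]. In those structures, one element can be charged at each of about $\log n$ scales. We introduce two devices to prevent this. *Pivots* send most inserted elements directly to a suitable scale. *Gates* limit the number of levels to which a typical deletion is charged. We also replace the bucketing and sample-size estimation of [1] by a sampler with a moving cap, which makes $O(1)$ queries per element.

## 2 Related Work

**Submodular cover.** Wolsey [15] analyzed the greedy algorithm, and Chen and Crawford [7] give faster bicriteria algorithms. Norouzi-Fard et al. [13] obtain a $(1-\epsilon,O(\epsilon^{-1}))$ guarantee for unweighted streams, which [1] extends to weights and deletions. Gupta and Levin [9] bound recourse in a different model, where the function changes.

**Submodular maximization.** Dynamic maximization was introduced in [11, 12]. Known bounds are either polylogarithmic in $n$ [2, 11], recently also for matroids [4], or independent of $n$ but at least linear in $k$ [3]. Drawing one random element per level and locating new elements by binary search appear in [3], and we use both ideas for pivots. Chen and Peng [8] prove lower bounds by hiding a matching in a truncated function. Theorem 1.3 applies their method to a different function.

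**Deletion robust algorithms.** Robust summaries are built by sampling from large pools [10]. Zhang, Tatti and Gionis [16] sample with probability inversely proportional to marginal gain. Our sampler uses a capped form of their rule, which avoids recomputing all gains after each choice. Charging a deleted random choice to the deletions from its pool is standard in dynamic matching [5, 14]. Geometric batching goes back to [6].

## 3 Preliminaries

**Notation.** Logarithms are to base 2. We write $f(e)=f(\{e\})$ and $\Delta(B\mid A)=f(A\cup B)-f(A)$. For indexed sets, $X_{<j}=\bigcup_{i<j}X_i$, and similarly for $X_{\le j}$ and $X_{\ge j}$.

**Submodular functions.** We assume $f(\emptyset)=0$, since a guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$. For any sequence $e_1,e_2,\dots$ and any set $S$ of its members, submodularity gives
$$f(S)\ge\sum_{e_i\in S}\Delta(e_i\mid\{e_1,\dots,e_{i-1}\}).\tag{1}$$

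**Domination.** Given thresholds $\theta(e)>0$, a set $A$ *dominates* $e$ if $\Delta(e\mid A)<\theta(e)$. Every superset of $A$ then dominates $e$ too. We write $\theta(S)=\sum_{e\in S}\theta(e)$.

**Copies.** Each time an element enters a data structure, that structure treats it as a new copy. The value of a set of copies is the value of the underlying elements. This preserves monotonicity and submodularity.

**Update time.** As in [1], we count only value queries, and a queried set may contain deleted elements. The remaining bookkeeping takes polynomial time. We do not claim that it is independent of $n$.

## 4 Dynamic Algorithm

### 4.1 Setting

The algorithm consists of *runs* that use independent random bits. A run has thresholds $\theta$, a number $\theta_0>0$, an integer $K\ge2$, and an accuracy $0<\delta\le1/4$. It receives updates to an initially empty set $U$, under the promise that at all times
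$$\theta_0\le\theta(e)\le f(e)\ \text{ for all }e\in U,\qquad f(U)\le K\theta_0.\tag{2}$$
It maintains a solution $S\subseteq U$ and a *certificate* $C\supseteq S$. The certificate may contain deleted elements. It dominates every element of $U$ and has almost the same value as $S$.

### 4.2 Overview of the Algorithm

A run has two parts. The first is a *stack* of levels whose pools shrink geometrically. Each level selects elements that dominate a constant fraction of its pool. It is rebuilt when deletions remove a $\delta$ fraction of its gain.

Positive gains lie between $\theta_0$ and $K\theta_0$, so accumulated gain cannot grow geometrically over many levels. Every long stretch of levels therefore contains a window of negligible gain. We ignore damage in such a window and call its last level a gate. The pool shrinks so much across the window that few elements ever pass the gate. A typical deletion is thus charged only to levels between two consecutive gates.

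The second part sorts elements into *generations* and passes them to the stack in batches. When many elements accumulate in low generations, they are promoted together, and a random one becomes a pivot. Later arrivals that the pivots dominate skip the low generations. At most $K$ pivots can coexist, which will imply that there are only $O(1)$ promotions per update on average.

### 4.3 Parallel Runs

We describe the algorithm for Theorem 1.2(a). The changes for (b) and (c) are in Section 5.

The *class* of $e$ is $\lfloor\log w(e)\rfloor$. Let $h$ be the least positive integer with $2^{h-1}>\log\rho$, so $h=O(\log\log4\rho)$. Consider the dyadic subintervals of $\{0,\dots,2^{h-1}-1\}$. Each class lies in $h$ of them, and each prefix is a disjoint union of at most $h$ of them.

The *budgets* are $b=1,2,4,\dots,2^{\lceil\log k\rho\rceil}$. A class $c$ and its elements are *cheap for $b$* if $2^{c+1}\le b/(kh)$. For each integer power of two $F$, there are two kinds of runs.

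| Run | Eligible elements | $\theta(e)$ | $\delta$ |
|---|---|---|---|
| $(F,b)$, for a budget $b$ | not cheap for $b$ | $\epsilon Fw(e)/(4b)$ | $\epsilon/16$ |
| $(F,I)$, for a dyadic interval $I$ | class in $I$ | $\epsilon F/(4k)$ | $\epsilon/(16h)$ |

Both kinds use $\theta_0=\epsilon F/(8kh)$ and $K=\lceil16kh/\epsilon\rceil$. We query $f(e)$ once when $e$ is inserted. After each update we do the following.

1. Query $f(V)$. If it is zero, report $\emptyset$. Otherwise let $F$ be the power of two with $F\le f(V)<2F$.
2. *Synchronize* each run with this $F$. That is, change its set $U$ to the set of eligible $e\in V$ with $f(e)\ge\theta(e)$, performing deletions before insertions. Other runs are left untouched.
3. For a budget $b$, decompose the prefix of cheap classes into at most $h$ dyadic intervals. Let $S_b$ be the union of the solutions of $(F,b)$ and of the runs $(F,I)$ for these intervals. Say that $b$ *succeeds* if $f(S_b)\ge(1-\epsilon)f(V)$.
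4. By binary search, find a successful budget $b$ that is the smallest budget or whose predecessor fails. Report $S_b$.

Step 4 needs only that the largest budget succeeds, which we prove below. It does not need success to be monotone in $b$.

Promise (2) holds. An element that is not cheap has weight greater than $b/(2kh)$, so every threshold is at least $\theta_0$. Also, $U$ is always contained in a past or present set $V$ with $f(V)<2F\le K\theta_0$.

### 4.4 Data Structure Construction

Fix a run. Set
$$\lambda=12\log K+10,\qquad\gamma=\frac{\delta}{20\lambda},\qquad r=2+\lceil\delta^{-1}\ln2K\rceil.$$
Let $\ell$ be the least positive integer with $32r\ell(7/8)^\ell\le\gamma$, and let $H=r\ell$. Then $\ell=O(\log(K/\delta))$, and so
$$H/\gamma=O\big(\delta^{-2}\log^3(K/\delta)\big).\tag{3}$$

**Levels.** The stack holds a set $W$ in levels $1,\dots,m$. Level $i$ stores:

- a *pool* $P_i$, of size $p_i$;
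- a *settled set* $B_i\subseteq P_i$;
- a sequence $A_i$ of *selected* elements of $P_i$.

These objects stay fixed while the level exists, even when their elements leave $W$. Let $N_i$ be the set of elements of $W$ that entered the stack after level $i$ was built.

Let $G$ be the concatenation of $A_1,\dots,A_m$. The *gain* $a(e)$ of $e\in G$ is its marginal gain with respect to its predecessors in $G$. Put $\Gamma_i=\sum_{e\in A_i}a(e)$ and $\Gamma(i,j]=\Gamma_{i+1}+\dots+\Gamma_j$. Level $i$ is *damaged* if
$$\sum_{e\in A_i\setminus W}a(e)>\delta\,\Gamma_i.$$

**Definition 4.1 (Gate).** Let $i_0$ be the last gate before level $i$, or $0$ if there is none. Level $i$ is a *gate* if
$$i-i_0\ge\ell\qquad\text{and}\qquad\Gamma(i-\ell,i]\le\delta\,\Gamma(i_0,i].$$
While this gate exists, levels $i-\ell+1,\dots,i$ are *exempt*.

Whether level $i$ is a gate depends only on levels $1,\dots,i$, so it is fixed when the level is built.

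The stack uses the following procedures. Sample is given in Section 4.7.

- **Reconstruct$(i)$.** Discard levels $i,\dots,m$. While $W\setminus B_{<i}\ne\emptyset$, create level $i$ with $P_i=W\setminus B_{<i}$ and $(A_i,B_i)=\text{Sample}(A_{<i},P_i)$, and increase $i$ by one.
- **Repair.** If some level is damaged and not exempt, call Reconstruct on the first such level.
- **Push$(Z)$.** Add $Z$ to $W$. Let $i$ be the first level with $|N_i|>p_i/8$, or $m+1$ if there is none. Call Reconstruct$(i)$ and then Repair.
- **Remove$(e)$.** Delete $e$ from $W$ and call Repair.

**Generations.** Let $s_j=(4K)^j$. The set $U$ is partitioned into generations $X_0,X_1,\dots$. Generation $j$ has a *buffer* $Y_j\subseteq X_j$ and a list of *pivots* $Q_j\subseteq X_j$. The stack holds exactly the elements of $U$ that are in no buffer. They enter it through the following procedure.

**Flush$(j)$.**

1. Let $Z=X_{<j}\cup Y_j$.
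2. Call Remove, in a fixed order, on each element of $X_{<j}$ held by the stack.
3. Move $X_{<j}$ into $X_j$. Empty $Y_0,\dots,Y_j$ and $Q_0,\dots,Q_{j-1}$.
4. Call Push on new copies of the elements of $Z$.

With $Q=Q_{\ge0}$, the solution and certificate of the run are
$$S=(G\cap W)\cup Q,\qquad C=G\cup Q.$$

### 4.5 Insertion

To insert $e$ into a run:

1. Let $j$ be the largest index such that $Q_{\ge j}$ dominates $e$, or $0$ if there is none. Add $e$ to $X_j$ and $Y_j$.
2. If $|X_{<i}|\ge s_i$ for some $i$, take the largest such $i$. Append a uniformly random element of $X_{<i}$ to $Q_i$, and call Flush$(i)$. The set $X_{<i}$ before the flush is the *pool* of this pivot.
3. Otherwise, if $|Y_j|\ge s_j$, call Flush$(j)$.

By (2), the empty set does not dominate $e$. The sets $Q_{\ge j}$ are nested, so step 1 is a binary search over the nonempty lists $Q_j$.

### 4.6 Deletion

To delete $e\in X_j$, take it out of $X_j$. If $e\in Y_j$, take it out of $Y_j$, and otherwise call Remove$(e)$. If $e$ is a pivot, also take it out of $Q_j$ and call Flush$(j)$.

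### 4.7 Choice of Samples

Sample$(G',P)$ builds a sequence $A$, initially empty. Let $p=|P|$. At any moment, let $g(e)=0$ if $G'\cup A$ dominates $e$, and $g(e)=\Delta(e\mid G'\cup A)$ otherwise. The values $g(e)$ can only decrease as $A$ grows.

1. Compute $g$ on $P$. Let $\mu$ be one of these values such that $P^+=\{e\in P:g(e)\ge\mu\}$ and $P^-=\{e\in P:g(e)\le\mu\}$ both have at least $p/2$ elements. If $\mu=0$, return $(\emptyset,P^-)$.
2. Append a uniformly random element of $P^+$ to $A$. Set $L=P^-$.
3. While $|L|>p/4$, draw $x\in L$ uniformly and compute $g(x)$.
   - *Down round*, if $g(x)\le\mu$: append $x$ to $A$ if $g(x)>0$. Then remove $x$ from $L$ and halve $\mu$.
   - *Up round*, if $g(x)>\mu$: append $x$ to $A$ with probability $\mu/g(x)$. Then double $\mu$.
4. Return $(A,P^-\setminus L)$.

The cap $\mu$ limits the expected gain that a round places on any one element. Its movement keeps the sum of the caps comparable, in expectation, to the gain collected.

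## 5 Theoretical Analysis

We derive Theorem 1.2 from two statements about a single run. They are proved in Appendices B and C, using invariants stated in Appendix A and proved in Appendix D. Theorem 1.3 is proved in Appendix E.

**Theorem 5.1.** *After every update of a run, and for every outcome of its random bits, $C$ dominates every element of $U$, and*
$$\Delta(C\mid S)\le4\delta f(U),\qquad\theta(S)\le2f(U).$$

**Theorem 5.2.** *On any fixed sequence of $T$ updates satisfying (2), a run makes $O\big(T\delta^{-2}\log^4(K/\delta)\big)$ queries in expectation.*

**Proof of Theorem 1.2(a).** Assume $f(V)>0$. Let $O$ be an optimal cover with $|O|\le k$, and let $b^*$ be the power of two in $[\mathrm{OPT},2\,\mathrm{OPT})$. Since $1\le\mathrm{OPT}\le k\rho$, the number $b^*$ is a budget.

*Value.* Let $b\ge b^*$, and let $\overline C$ be the union of the certificates of the runs that form $S_b$. Each $e\in O$ is eligible for exactly one of these runs. With that run's threshold, $e$ is dominated by its certificate or by $\emptyset$. Hence
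$$f(V)\le f(\overline C)+\sum_{e\in O}\Delta(e\mid\overline C)\le f(\overline C)+\frac{\epsilon F\cdot\mathrm{OPT}}{4b}+k\cdot\frac{\epsilon F}{4k}\le f(\overline C)+\frac\epsilon2f(V).$$
By submodularity, $\Delta(\overline C\mid S_b)$ is at most the sum of $\Delta(C\mid S)$ over these runs. By Theorem 5.1, that sum is at most $\big(\frac\epsilon4+h\cdot\frac{\epsilon}{4h}\big)f(V)$. Thus every $b\ge b^*$ succeeds, and the search returns a successful $b\le b^*$.

*Cost.* Each synchronized run has $\theta(S)\le2f(V)<4F$. So the run $(F,b)$ contributes cost at most $16b/\epsilon$. Each of the at most $h$ other runs contributes at most $16k/\epsilon$ elements, each of weight at most $b/(kh)$. Therefore
$$\mathrm{Cost}(S_b)\le32b/\epsilon\le64\,\mathrm{OPT}/\epsilon.$$

*Queries.* One insertion of $e$ into $V$ causes at most one insertion and one deletion in each run. If a run with parameter $F$ receives $e$, then
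$$2F/K\le\theta(e)\le f(e)<2F.$$
This leaves $O(\log K)$ values of $F$. For each of them, at most $h$ runs $(F,I)$ receive $e$. A run $(F,b)$ can receive $e$ only if $\epsilon w(e)/8<b<2kh\,w(e)$, which leaves $O(\log K)$ budgets.

The binary search makes $O(h+\log K)$ queries. By Theorem 5.2, the expected amortized total is
$$O\big(\epsilon^{-2}\log^6K+\epsilon^{-2}h^3\log^5K\big)=O\big(\epsilon^{-2}h^4\log^6(k/\epsilon)\big).\qquad\blacksquare$$

**Proof of Theorem 1.2(b).** Declare no element cheap. Use only the runs $(F,b)$, now with $\theta_0=\epsilon F/(4b)$ and $K=\lceil8b/\epsilon\rceil$. Try $b=1,2,4,\dots$ until one succeeds, and synchronize a run only when it is tried. The value and cost arguments are unchanged, and only budgets $b\le b^*<2\kappa$ are tried.

Each inserted element reaches $O(\log^2(\kappa/\epsilon))$ runs. The updates received by $(F,b)$ are determined by the input and by the random bits of runs with smaller budgets. After conditioning on those bits, Theorem 5.2 applies to $(F,b)$. Summing over the runs gives the bound. $\blacksquare$

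**Proof of Theorem 1.2(c).** Call $e$ cheap for $b$ if $w(e)\le b/n$. Put all cheap elements of $V$ into $S_b$ and $\overline C$, at cost at most $b$. Use only the runs $(F,b)$, with $\theta_0=\epsilon F/(4n)$ and $K=\lceil8n/\epsilon\rceil$.

As budgets, take the powers of two in $\bigcup_{e\in V}[w(e),2n\,w(e)]$. The interval of the heaviest element of $O$ contains $b^*$, so the value and cost arguments still apply. There are $O(n\log2n)$ budgets, so the search makes $O(\log2n)$ queries. A run $(F,b)$ receives $e$ only if $\epsilon w(e)/8<b<n\,w(e)$. Each inserted element thus reaches $O(\log^2K)$ runs, and Theorem 5.2 gives the bound. $\blacksquare$

## 6 Conclusion

A $(1-\epsilon,O(\epsilon^{-1}))$-bicriteria cover can be maintained with a query complexity that is polylogarithmic in the optimal cost and independent of $n$. Its cost factor is optimal up to a constant. We leave open whether the factor $\mathrm{poly}(\log\log\rho)$ in Theorem 1.2(a) is necessary, and whether similar query bounds hold against an adaptive adversary.

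## A Invariants

**Level invariants.** These hold after every completed Push or Remove.

- **(L1)** $W\subseteq B_{\le m}$, and $G$ dominates every element of $W$.
- **(L2)** $|N_i|\le p_i/8$ for $i\le m$, and $p_{i+1}\le\frac78p_i$ for $i<m$. This also holds whenever Repair is called.
- **(L3)** Every damaged level is exempt.
- **(L4)** For each $e\in W$, the levels whose pools contain $e$ are consecutive.

**Generation invariants.** These hold after every update of a run.

- **(G1)** $|Y_j|<s_j$ and $|X_{<j}|<s_j$ for all $j$.
- **(G2)** $Q_{\ge j}$ dominates every element of $Y_j$ and no element of $X_{<j}$.
- **(G3)** $\theta(Q)\le f(U)$, and hence $|Q|\le K$.
- **(G4)** The pools of the current pivots are pairwise disjoint.
- **(G5)** If $e\in W$ was pushed by Flush$(j)$, then at most $s_{j+1}$ elements of $W$ were pushed in the same batch as $e$ or later.

By (G1), the pool of a pivot in $Q_j$ has exactly $s_j$ elements, and Flush$(j)$ pushes at most $2s_j$ elements.

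We also use a direct consequence of the definition of $P_i$. Throughout the life of level $i$,
$$W\setminus B_{<i}\subseteq P_i\cup N_i.\tag{4}$$

The last property concerns the sampler. Here $a(e)$ is the marginal gain of $e$ when it is appended, $a(e)=0$ for $e\notin A$, and $\Gamma=\sum_ea(e)$. We read $0/0$ as $0$.

**Lemma A.1.** *Suppose $f(P)\le K\theta_0$ and all thresholds on $P$ are at least $\theta_0$. Then Sample$(G',P)$ makes $O(p)$ queries and returns $(A,B)$ such that $|B|\ge p/4$ and $G'\cup A$ dominates every element of $B$. Moreover, for each fixed $e\in P$,*
$$\mathbb E[a(e)/\Gamma]\le\lambda/p.$$

The elements underlying $W$ always form a subset of $U$ as it is just before or just after the current update. So $f(W)\le K\theta_0$ at all times, and the lemma applies to every call of Sample.

## B Approximation guarantee

**Lemma B.1.** *After every Push or Remove, $f(G\cap W)\ge(1-2\delta)f(G)$. In particular, $f(G)\le2f(W)\le2K\theta_0$.*

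*Proof.* We have $f(G)=\Gamma(0,m]$. A gate $i$ with preceding gate $i_0$ exempts levels of total gain at most $\delta\,\Gamma(i_0,i]$. The intervals $(i_0,i]$ are disjoint, so the exempt levels have total gain at most $\delta f(G)$.

By (L3), the removed elements of all other levels have total gain at most $\delta f(G)$. The first claim now follows from (1). The second follows from $\delta\le1/4$. $\blacksquare$

**Proof of Theorem 5.1.** An element of $U$ is held by the stack or lies in a buffer. So $C$ dominates it, by (L1) or (G2). By submodularity and Lemma B.1,
$$\Delta(C\mid S)\le f(G)-f(G\cap W)\le2\delta f(G)\le4\delta f(U).$$
Every selected element has $a(e)\ge\theta(e)$, so (1) gives $\theta(G\cap W)\le f(U)$. Adding (G3) gives $\theta(S)\le2f(U)$. $\blacksquare$

## C Query complexity

Fix a sequence of $T$ updates. The *weight* of a call Flush$(j)$ is $s_j$. Let $\Phi$ be the total weight of all flushes. The total number of elements pushed is at most $2\Phi$.

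An update causes at most one flush, of weight at most $T$. All quantities below are bounded by a function of $T$, so their expectations are finite.

**Lemma C.1.** $\mathbb E[\Phi]\le40T$.

*Proof.* Write $\Phi=\Phi_{\rm buf}+\Phi_{\rm new}+\Phi_{\rm del}$, according to whether a flush is caused by a full buffer, a new pivot, or the deletion of a pivot. Each inserted element enters a buffer once, so $\Phi_{\rm buf}\le T$.

Give a pivot in $Q_j$ weight $s_j$. Then $\Phi_{\rm new}$ is the total weight of all pivots ever created. Each pivot is deleted, is erased by a flush, or survives to the end.

- The deleted pivots have total weight $\Phi_{\rm del}$.
- By (G3), Flush$(j)$ erases at most $K$ pivots, each of weight at most $s_j/(4K)$.
- By (G4), the survivors have total weight at most $T$.

Thus $\Phi_{\rm new}\le\Phi_{\rm del}+\Phi/4+T$.

Order the pool of a pivot by deletion time, putting elements that are never deleted last. Call a pivot of weight $s$ *bad* if it is among the first $\lfloor s/4\rfloor$ elements of its pool. Given everything before it is drawn, this has probability at most $1/4$. So the total weight $\Phi_{\rm bad}$ of bad pivots satisfies $\mathbb E[\Phi_{\rm bad}]\le\mathbb E[\Phi]/4$.

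Suppose a pivot of weight $s$ is not bad and is deleted while it is a pivot. Then more than $s/4$ elements of its pool were deleted during its life. By (G4), each deletion is counted for at most one pivot. Hence $\Phi_{\rm del}\le\Phi_{\rm bad}+4T$.

Together these give $\Phi\le10T+2\Phi_{\rm bad}+\Phi/4$. Taking expectations, $\mathbb E[\Phi]\le10T+\frac34\mathbb E[\Phi]$. $\blacksquare$

The generations never inspect the levels. We may therefore condition on all pivot choices, which fixes $\Phi$ and the whole sequence of Push and Remove operations. We do so in the next three lemmas.

**Lemma C.2.** *After every Push or Remove, any $H$ consecutive levels include a gate.*

*Proof.* Otherwise there is an index $i_0$, either $0$ or a gate, such that levels $i_0+1,\dots,i_0+r\ell$ exist and are not gates. Let $z_q=\Gamma(i_0,i_0+q\ell]$. By Definition 4.1,
$$z_q-z_{q-1}>\delta z_q\qquad(1\le q\le r).$$
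In particular $z_1>0$, so $z_1\ge\theta_0$. Then $z_r\ge\theta_0(1-\delta)^{-(r-1)}>2K\theta_0$, contradicting Lemma B.1. $\blacksquare$

When Reconstruct$(i)$ is called with $i\le m$, we call the old level $i$ its *trigger*. A level is a trigger at most once, since it is then discarded. Let $R_{\rm push}$ be the total pool size of the triggers chosen directly by Push. Let $R_{\rm rep}$ be the total pool size of those chosen by Repair.

**Lemma C.3.** $R_{\rm push}=O(\Phi\log K)$.

*Proof.* Give each batch the weight of the flush that pushed it. Suppose Push chooses level $i$ as trigger, so $|N_i|>p_i/8$. The set $W$ does not change again in this update, so (G5) applies.

Call an element of $N_i$ *small* if its batch has weight $s$ with $4Ks<p_i/16$. Applying (G5) to the oldest small element shows that there are fewer than $p_i/16$ small elements. We can therefore charge one unit to each of $\lceil p_i/16\rceil$ elements of $N_i$ that are not small. The total charge is at least $R_{\rm push}/16$.

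Now fix a batch of weight $s$. It is charged only by levels that existed when its Push began and that have $p_i\le64Ks$. Each such level charges it once, by at most $\min\{p_i,2s\}$. By (L2), the levels with $p_i\le2s$ contribute at most $16s$, and there are $O(\log K)$ levels with $2s<p_i\le64Ks$. So the batch is charged $O(s\log K)$. Summing over batches proves the lemma. $\blacksquare$

**Lemma C.4.** *Let $\Sigma$ be the total pool size of all levels ever built. Then*
$$\mathbb E[\Sigma]=O\big((H/\gamma)\,\Phi\log K\big).$$

*Proof.* By (4) and (L2), a reconstruction with trigger $i$ starts with at most $\frac98p_i$ elements, plus the new batch if Push calls it directly. A reconstruction without a trigger starts with the new batch alone, by (L1). Within a reconstruction, each pool is at most $3/4$ of the previous one. Hence
$$\Sigma\le5(R_{\rm rep}+R_{\rm push}+2\Phi).\tag{5}$$
It remains to bound $R_{\rm rep}$.

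*Step 1: damage usually requires many removals.* Consider a level at the moment it is built, with a pool of size $p$. Let $D$ consist of the first $\lfloor\gamma p\rfloor$ elements of the pool to be removed from $W$. If fewer are ever removed, let $D$ consist of all that are. The operations are fixed, so $D$ is determined before Sample runs.

Call the level *bad* if $\sum_{e\in D}a(e)>\delta\Gamma$, in the notation of Lemma A.1. By that lemma and Markov's inequality, this has conditional probability at most $\gamma\lambda/\delta=1/20$. So the total pool size $\Sigma_{\rm bad}$ of bad levels satisfies
$$\mathbb E[\Sigma_{\rm bad}]\le\tfrac1{20}\mathbb E[\Sigma]\le\tfrac14\mathbb E[R_{\rm rep}+R_{\rm push}+2\Phi].\tag{6}$$

A level that is not bad can be damaged only after more than $\gamma p$ elements of its pool are removed. Let $\Pi$ count the pairs (level, $e$) such that $e$ is in the pool of the level and the level exists when Remove$(e)$ is called. Then
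$$R_{\rm rep}\le\Sigma_{\rm bad}+\Pi/\gamma.\tag{7}$$

*Step 2: an element in many pools is in the pools of gates.* Suppose $e$ lies in the pools of $q$ gates when Remove$(e)$ is called. By (L4) and Lemma C.2, it then lies in at most $H(q+1)$ pools. Let $\Sigma_{\rm gate}$ be the total pool size of all gates ever built. There are at most $2\Phi$ removals, and each copy is removed at most once, so
$$\Pi\le H(2\Phi+\Sigma_{\rm gate}).\tag{8}$$

*Step 3: gates have small pools.* Every gate is discarded by a reconstruction or survives to the end. A trigger $i$ chosen by Repair is not exempt, so every gate discarded with it has index at least $i+\ell$. By (L2), these gates have total pool size at most $8(7/8)^\ell p_i$.

The gates discarded with a trigger $i$ chosen by Push have total pool size at most $8p_i$. The surviving gates have total pool size at most $8p_1\le16\Phi$. Therefore
$$\Sigma_{\rm gate}\le8(7/8)^\ell R_{\rm rep}+8R_{\rm push}+16\Phi.\tag{9}$$

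By the choice of $\ell$, we have $8(7/8)^\ell H/\gamma\le1/4$. Combining (7), (8) and (9) gives
$$R_{\rm rep}\le\Sigma_{\rm bad}+\tfrac14R_{\rm rep}+\frac H\gamma\,(8R_{\rm push}+18\Phi).$$
Take expectations and substitute (6). The coefficient of $\mathbb E[R_{\rm rep}]$ on the right becomes $1/2$, so
$$\mathbb E[R_{\rm rep}]=O\big((H/\gamma)(\mathbb E[R_{\rm push}]+\Phi)\big).$$
Lemma C.3 and (5) complete the proof. $\blacksquare$

**Proof of Theorem 5.2.** By (G3), the binary search in an insertion makes $O(\log K)$ queries. All other queries are made by Sample, and there are $O(\Sigma)$ of them by Lemma A.1. Average the bound of Lemma C.4 over the pivot choices, and apply Lemma C.1 and (3). $\blacksquare$

## D Invariant proofs

**Proof of Lemma A.1.** Let $\mu_1$ be the median found in step 1. If $\mu_1=0$, all claims are immediate. Otherwise $\mu_1\ge\theta_0$.

Every element of $P^-$ has $g\le\mu_1$ throughout. The cap is always $\mu_1$ times a power of two, and it doubles only when it is below $\mu_1$. So it never exceeds $\mu_1$, and there are no more up rounds than down rounds. Each down round shrinks $L$, so there are at most $2p$ rounds.

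An element that leaves $L$ is dominated or selected, and a selected element is dominated from then on. At the end, $|P^-\setminus L|\ge p/2-p/4$. This proves the first claim.

In round $t$, let $\mu_t$ be the cap, $x_t$ the drawn element, and $a_t$ the gain appended, which may be zero. Put $M_t=\mu_1+a_1+\dots+a_t$. The element selected in step 2 has gain at least $\mu_1$, so
$$M_t\le\Gamma\le f(P)\le K\mu_1.$$

Fix $e\in P$. Step 2 selects it with probability at most $2/p$. Given the past, round $t$ draws it with probability at most $4/p$. Given also $x_t$, the mean of $a_t$ is $\min\{g(x_t),\mu_t\}\le\mu_t$. Summing over the rounds that take place,
$$\mathbb E\Big[\frac{a(e)}\Gamma\Big]\le\frac2p+\mathbb E\sum_t\frac{a_t\mathbf 1\{x_t=e\}}{M_{t-1}}\le\frac2p+\frac4p\,\mathbb E\sum_t\frac{\mu_t}{M_{t-1}}.\tag{10}$$

In a down round, $2(\mu_t-\mu_{t+1})=\mu_t$. In an up round, $2(\mu_t-\mu_{t+1})=-2\mu_t$ and $a_t$ has conditional mean $\mu_t$. In both cases, $\mu_t$ is at most the conditional mean of $3a_t+2(\mu_t-\mu_{t+1})$. Hence
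$$\mathbb E\sum_t\frac{\mu_t}{M_{t-1}}\le3\,\mathbb E\sum_t\frac{a_t}{M_{t-1}}+2\,\mathbb E\sum_t\frac{\mu_t-\mu_{t+1}}{M_{t-1}}.$$

We have $a_t\le\mu_1\le M_{t-1}$, and $y\le\log(1+y)$ on $[0,1]$. So the first sum on the right is at most $\sum_t\log(M_t/M_{t-1})\le\log K$. The caps are positive and $1/M_t$ is nonincreasing, so summation by parts bounds the second sum by $\mu_1/M_0=1$. Thus (10) is at most $(12\log K+10)/p$. $\blacksquare$

**Lemma D.1.** *The level invariants hold.*

*Proof.* (L1) Every reconstruction ends with $W\subseteq B_{\le m}$, and a removal preserves this. By Lemma A.1, $A_{\le i}$ dominates every element of $B_i$.

(L2) Only Push enlarges the sets $N_i$. It discards every level that violates the first inequality before it builds any level, and a new level has $N_i=\emptyset$. So level $i+1$ is always built while $|N_i|\le p_i/8$. By (4),
$$p_{i+1}\le|P_i\setminus B_i|+|N_i|\le\tfrac78p_i.$$

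(L3) Both operations end with Repair. Suppose Repair chooses level $i$. Since $i$ is not exempt, none of the levels $i,\dots,i+\ell-1$ is a gate. So no discarded gate exempted a level before $i$. The damaged levels before $i$ therefore stay exempt, and the new levels are undamaged.

(L4) We have $e\in P_i$ exactly when level $i$ was built after $e$ was pushed and $e\notin B_{<i}$. Levels with larger indices were built later, so the first condition holds on a suffix of the levels. The second holds on a prefix. $\blacksquare$

**Lemma D.2.** *The generation invariants hold.*

*Proof.* (G1) An insertion into $X_j$ can violate only the bound on $Y_j$ and the bounds on $X_{<i}$ for $i>j$. A call Flush$(i)$ empties $X_{<i}$ and $Y_0,\dots,Y_i$, and it leaves $X_{<i'}$ unchanged for $i'>i$. So the flush chosen in Section 4.5 removes every violation. A deletion creates none.

(G2) A new element enters the highest generation whose pivots, together with those of higher generations, dominate it. If there is no such generation, it enters $Y_0$, which is emptied in the same update. Elements move only to higher generations. Finally, any update that changes $Q_{\ge j}$ calls Flush$(i)$ for some $i\ge j$, and this empties both $Y_j$ and $X_{<j}$.

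(G3) Order the pivots by decreasing generation, and by time of creation within a generation. When a pivot is appended to $Q_i$, its predecessors are the previous set $Q_{\ge i}$. They do not dominate it. This follows from (G2), or from step 1 of the insertion if the pivot is the new element.

A pivot never gains a predecessor, because a new pivot in a higher generation erases it. So each pivot $q$ always has marginal gain at least $\theta(q)$ with respect to its predecessors. Summing gives $\theta(Q)\le f(Q)\le f(U)$, and (2) gives $|Q|\le K$.

(G4) While a pivot is in $Q_j$, the undeleted members of its pool stay in $X_j$, since any flush that moves them erases the pivot. A new pivot in $Q_i$ has pool $X_{<i}$. The older pivots that survive its creation have generation at least $i$, so their pools are disjoint from $X_{<i}$.

(G5) A flush with index greater than $j$ would have removed the copy $e$ from $W$. So every flush since $e$ was pushed has had index at most $j$. The elements in question therefore lie in $X_{\le j}$, and $|X_{\le j}|<s_{j+1}$ by (G1). $\blacksquare$

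## E Lower bound

**Proof of Theorem 1.3.** Let $n=2m$ and $\alpha=8\epsilon$. The ground set is $\{x_1,\dots,x_m,y_1,\dots,y_m\}$, with unit weights. Let $\pi$ be a uniformly random permutation of $\{1,\dots,m\}$.

In an auxiliary probability space, take independent events $E_1,\dots,E_m$, each of probability $\alpha$. The element $x_i$ covers $E_i$, and $y_j$ covers the complement of $E_{\pi(j)}$. For $S=\{x_i:i\in I\}\cup\{y_j:j\in J\}$, the uncovered mass is
$$u(S)=\begin{cases}0&\text{if }\pi(J)\cap I\ne\emptyset,\\ \alpha^{|J|}(1-\alpha)^{|I|}&\text{otherwise.}\end{cases}$$
Define $f(S)=\min\{1-u(S),\,1-2\epsilon\}$. This is a truncated coverage function, so it is monotone and submodular. Each pair $\{y_j,x_{\pi(j)}\}$ has the maximum value $1-2\epsilon$. So does any pair of distinct $y$'s, since $\alpha^2\le2\epsilon$.

*Updates.* Insert $y_1$ and $y_2$, insert all the $x_i$, and delete $y_2$. Then, for $j=2,\dots,m$, insert $y_j$ and delete $y_{j-1}$. There are at most $4m$ updates, and $\mathrm{OPT}\le2$ throughout. For each $j$, there is a *checkpoint* at which $V=\{x_1,\dots,x_m,y_j\}$.

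*The solution must contain the partner of $y_j$.* At checkpoint $j$, the cost bound gives $|S|\le1/(16\epsilon)$. If $x_{\pi(j)}\notin S$, then
$$u(S)\ge\alpha(1-\alpha|S|)\ge4\epsilon,$$
and so $f(V)-f(S)\ge2\epsilon$. This difference is nonnegative and has expectation at most $\epsilon$. Hence $x_{\pi(j)}\in S$ with probability at least $1/2$.

*A query reveals little.* A *test* is a question of the form "is $\pi(j)=i$?". If $J=\emptyset$, the value of a query does not depend on $\pi$. If $|J|\ge2$, or if $|J|=1$ and $|I|\ge1/(4\epsilon)$, then $u\le2\epsilon$ and the value is $1-2\epsilon$. Any other query can be answered with fewer than $1/(4\epsilon)$ tests.

Suppose the algorithm makes $q$ expected amortized queries. Simulate it using tests. At checkpoint $j$, also test the pair $(j,i)$ for each $x_i\in S$. Never repeat a test. The expected number of tests is at most $m(q+1)/\epsilon$.

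The number of positive answers is at most $m$ and has expectation at least $m/2$. So it is at least $t=\lceil m/4\rceil$ with probability at least $1/3$. Let $M=\lfloor6m(q+1)/\epsilon\rfloor$. By Markov's inequality, with probability at least $1/6$ the first $M$ tests include $t$ positive answers.

*Counting.* Fix the random bits of the algorithm. The positions of the first $t$ positive answers determine all tests up to that point, and hence $t$ values of $\pi$. Using $m!/(m-t)!\ge(m/\mathrm e)^t$, we obtain
$$\frac16\le\binom Mt\frac{(m-t)!}{m!}\le\Big(\frac{\mathrm e^2M}{tm}\Big)^t.$$
Thus $M\ge tm/(6\mathrm e^2)$, which gives $q+1=\Omega(\epsilon m)$. For a large enough constant $c_0$, it follows that $q=\Omega(\epsilon n)$. $\blacksquare$
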